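\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand*{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{introdefn}[introthm]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal Z}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\pr}{\operatorname{pr}}

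\title[Full inclusions of real rank zero]{Matrix amplifications of full inclusions of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabe and Neagu asked whether real rank zero of an inclusion of $\Cs$-algebras passes to matrix amplifications, and Bell used an ideal to produce a counterexample. We settle the question in the simple $\Z$-stable setting where it arose: real rank zero can first fail at any prescribed matrix size when the codomain is simple and classifiable, but it passes to all matrix sizes when the domain is simple and exact and either algebra is $\Z$-stable. For the algebra of a finite complex, it passes to matrices for every codomain exactly when the complex has dimension at most two.
\end{abstract}

\maketitle

\section*{Introduction}

One of the first things Brown and Pedersen proved about real rank zero is that it passes from a $\Cs$-algebra to its matrix algebras (\cite{BP}). This is what allows the property to be read off from stable invariants. For instance, Rørdam showed that a unital, simple, exact, finite, $\Z$-stable $\Cs$-algebra has real rank zero precisely when its $K_0$-group is dense in the affine functions on its traces (\cite[Theorem 7.2]{RordamZ}).

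The classification of nuclear $\Cs$-algebras now proceeds by classifying embeddings (\cite{CGSTW}), and this has led to versions of the usual regularity properties for maps. Following Gabe and Neagu (\cite{GN}), an inclusion $A\subseteq B$ has \emph{real rank zero} if $\overline{aBa}$ has an approximate unit of projections for each $a\in A_+$. They extended Rørdam's theorem to inclusions of simple, exact, $\Z$-stable algebras, but only after tensoring the inclusion with the compact operators (\cite[Theorem D]{GN}). The missing step was the analogue of the Brown--Pedersen result, which they posed as \cite[Question 4.4]{GN}. The following number measures to what extent it holds. All inclusions in this paper are unital.

\begin{introdefn}
The \emph{level} of an inclusion $A\subseteq B$ is the supremum of those $k$ for which $M_k(A)\subseteq M_k(B)$ has real rank zero. It is $0$ if there is no such $k$.
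\end{introdefn}

By \cite[Corollary 3.3 and Proposition 3.1]{GN}, the amplification $M_k(A)\subseteq M_k(B)$ has real rank zero for every $k$ up to the level, and the level is infinite exactly when $A\otimes\mathcal K\subseteq B\otimes\mathcal K$ has real rank zero.

Bell recently constructed inclusions $C(D^3)\subseteq B$ of level one (\cite{Bell}). His obstruction is the exponential map of an ideal of $B$ which meets $C(D^3)$ non-trivially. It is therefore unavailable for \emph{full} inclusions, meaning those in which every nonzero element of $A$ generates $B$ as an ideal. In particular, it says nothing if either algebra is simple, which is the situation that prompted the question. Our first result is that neither simplicity nor regularity of the codomain helps, and that no finite number of matrix sizes controls the others.

\begin{introthm}[Theorem \ref{thm: levels}]\label{intro: levels}
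For every $n\geq1$ there is an inclusion $A\subseteq B$ of level exactly $n$, where $A$ is a one-dimensional non-commutative CW complex and $B$ is simple, separable, nuclear, $\Z$-stable, and satisfies the $\mathrm{UCT}$.
\end{introthm}

From Bell we take the idea of using a projection over a quotient of $A$ which only appears in large matrices. The new point is that the quotient can be detected by traces on a simple algebra, provided that the classes in $K_0(B)$ witnessing real rank zero are chosen independently of each other.

Simplicity of the domain has the opposite effect. Below, $\QT(B)$ denotes the set of normalised $2$-quasitraces on $B$.

\begin{introthm}[Theorems \ref{thm: simpledomain} and \ref{thm: Zdomain}]\label{intro: simple}
Let $A\subseteq B$ be an inclusion with $A$ simple, exact, and infinite dimensional.
\begin{enumerate}[\upshape(i)]
\item If $A$ or $B$ is $\Z$-stable, then the level is either $0$ or $\infty$.
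\item If $B$ is $\Z$-stable, then $A\subseteq B$ has real rank zero if and only if, for every self-adjoint $h\in A$, the function $\tau\mapsto\tau(h)$ on $\QT(B)$ is a uniform limit of functions coming from $K_0(B)$.
\end{enumerate}
\end{introthm}

Thus \cite[Theorem D]{GN} holds for the inclusion itself, with no stabilisation. Moreover, it requires neither $\Z$-stability of $A$ nor simplicity, exactness, or finiteness of $B$.

For commutative domains, we show that full inclusions into $\Z$-stable algebras again have level $0$ or $\infty$ (Proposition \ref{prop: commZ}). Without $\Z$-stability, the answer is governed by dimension, and simple nuclear codomains already exhibit the worst behaviour.

\begin{introthm}[Theorems \ref{thm: dimtwo} and \ref{thm: dimthree}]\label{intro: comm}
Let $X$ be a finite simplicial complex. Then the following are equivalent:
\begin{enumerate}[\upshape(i)]
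\item $\dim X\leq2$;
\item every inclusion $C(X)\subseteq B$ of real rank zero has infinite level;
\item every inclusion $C(X)\subseteq B$ of real rank zero, with $B$ simple, separable, and nuclear, has level at least two.
\end{enumerate}
\end{introthm}

The algebras which show that (iii) implies (i) combine Bell's use of the Bott class with Villadsen's Euler class technique (\cite{Villadsen}). One case of the question remains unresolved here, namely that of a simple domain when neither algebra is $\Z$-stable (Question \ref{q: open}).

The paper has four sections. Section \ref{sect: criterion} reduces real rank zero of a full inclusion into a $\Z$-stable algebra to an interpolation property of $K_0$. We apply this to simple domains in Section \ref{sect: simple}, and use it to build inclusions of each finite level in Section \ref{sect: levels}. Commutative domains are the subject of Section \ref{sect: comm}.

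\section{Full inclusions into \texorpdfstring{$\Z$-stable $\Cs$}{Z-stable C*}-algebras}\label{sect: criterion}

We first fix notation. For a positive matrix $a$ over $B$, we write $\her(a)$ for the hereditary subalgebra it generates and $\sigma(a)$ for its spectrum. Cuntz subequivalence is denoted by $\preceq$. We will use two standard facts (\cite[Propositions 2.2 and 2.4]{RordamUHF}). If $\|a-b\|<\eta$, then $(a-\eta)_+\preceq b$. If $a\preceq b$ and $\eta>0$, then there is $z$ with
\begin{equation}\label{eq: MvN}
z^*z=(a-\eta)_+\quad\text{and}\quad zz^*\in\her(b).
\end{equation}
By the first fact, if $\her(a)$ has an approximate unit of projections, then for each $\eta>0$ there is a projection $p$ with
\begin{equation}\label{eq: sandwich}
(a-\eta)_+\preceq p\preceq a.
\end{equation}

We extend $\tau\in\QT(B)$ to matrices without normalising, and set $d_\tau(a)=\lim_n\tau(a^{1/n})$. The value of $\tau$ on $x\in K_0(B)$ is written $\tau(x)$. The set $\QT(B)$ is allowed to be empty. The restriction of a quasitrace to an exact unital subalgebra is a trace (\cite{Haagerup}).

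If $A\subseteq B$ is full, then so is $M_k(A)\subseteq M_k(B)$. In that case every nonzero $e\in M_k(A)_+$ satisfies $1\preceq(e-\delta)_+^{\oplus m}$ for some $\delta>0$ and $m\in\mathbb N$. Hence $\tau(e)\geq\delta/m$ for all $\tau\in\QT(B)$.

The next lemma is Rørdam's comparison theorem, in a form that does not assume simplicity.

\begin{lemma}\label{lemma: comparison}
Let $B$ be unital and $\Z$-stable, and let $a,b$ be positive matrices over $B$ with $b$ full. If $d_\tau(a)<d_\tau(b)$ for all $\tau\in\QT(B)$, then $a\preceq b$.
\end{lemma}

\begin{proof}
The Cuntz semigroup $W(B)$ is almost unperforated (\cite[Theorem 4.5]{RordamZ}). Fix $\eta>0$. By \cite[Proposition 3.2]{RordamZ}, we get $(a-\eta)_+\preceq b$ once we know that $d((a-\eta)_+)<d(b)$ for every state $d$ on $W(B)$ normalised at $b$. As $b$ is full, we can rescale such a state so that $d(1)=1$. The function $c\mapsto\sup_{\delta>0}d((c-\delta)_+)$ is then a lower semicontinuous dimension function (\cite[Proposition 4.1]{RordamUHF}), so it equals $d_\tau$ for some $\tau\in\QT(B)$ (\cite[Theorem II.2.2]{BH}). Therefore $d((a-\eta)_+)\leq d_\tau(a)<d_\tau(b)\leq d(b)$.
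\end{proof}

We will not assume stable rank one. In its place we use a factorisation into two nilpotent elements, an idea due to Robert (\cite{Robert}) which builds on \cite[Section 6]{RordamZ}.

\begin{lemma}\label{lemma: nilpotent}
Let $E$ be a $\Cs$-algebra and $z\in E$. Suppose that $c,e\in E_+$ satisfy $cz=zc=z$, $ce=0$, and $c\preceq e^{\oplus m}$ for some $m$. Then there are unitaries $u_i$ in the unitisation of $E\otimes\Z$ such that $u_i(z^*z\otimes1)u_i^*\to zz^*\otimes1$.
\end{lemma}

\begin{proof}
By \cite[Proposition 5.1]{RW}, there is a cpc order zero map $\phi\colon M_{2m}\to\Z$ with $1-\phi(1)\preceq\phi(e_{11})$. Put $y=\sum_{i<2m}\phi^{1/2}(e_{i,i+1})$ and $r=1-y^*y$. Then $y^{2m}=0$ and $r=1-\phi(1)+\phi(e_{11})\preceq\phi(e_{11})^{\oplus2}$, so $r^{\oplus m}\preceq1$. Hence $c^2\otimes r\preceq e\otimes1$.

Given $\delta>0$, choose $w\in E\otimes\Z$ with $w^*w=(c^2\otimes r-\delta)_+$ and $ww^*\in\her(e\otimes1)$. Since $ce=0$, we have $w^2=0$ and $(c\otimes1)w=0$. Set
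$$v=w+c\otimes y\quad\text{and}\quad x=(z\otimes1)v^*.$$
As $vw=0$ and $w^*x=0$, we get $v^{j+1}=v(c\otimes y)^j$ and $x^{j+1}=(z\otimes y^*)^jx$ for all $j$. Thus $v$ and $x$ are nilpotent, and so are limits of invertibles in the unitisation. Also, $v^*v=w^*w+c^2\otimes y^*y$ is within $\delta$ of $c^2\otimes1$, which gives $\|xv-z\otimes1\|\leq\delta\|z\|$.

It follows that $z\otimes1$ is a limit of invertibles $z_i$. The unitaries $u_i=z_i|z_i|^{-1}$ satisfy $u_iz_i^*z_iu_i^*=z_iz_i^*$, so they have the required property.
\end{proof}

Since $\Z$ is strongly self-absorbing (\cite{JS,TW}), for every unital $\Z$-stable $B$ there is an isomorphism
\begin{equation}\label{eq: theta}
\theta\colon B\otimes\Z\to B\quad\text{such that}\quad b\mapsto\theta(b\otimes1)\ \text{is approximately inner}.
\end{equation}
We can now prove the criterion on which the rest of the paper relies. Its proof is modelled on those of \cite[Theorem 7.2]{RordamUHF} and \cite[Theorem 4.1]{GN}.

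\begin{theorem}\label{thm: criterion}
Let $A\subseteq B$ be a full inclusion with $B$ $\Z$-stable, and let $k\geq1$. Then the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item the inclusion $M_k(A)\subseteq M_k(B)$ has real rank zero;
\item for every $a\in M_k(A)_+$ and $\eta>0$, there is $x\in K_0(B)$ such that
\begin{equation}\label{eq: interpolation}
d_\tau((a-\eta)_+)\leq\tau(x)\leq d_\tau(a)\quad\text{for all }\tau\in\QT(B).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) follows from \eqref{eq: sandwich}. Assume (ii). Real rank zero of maps is preserved by composition and by point-norm limits (\cite[Lemma 1.10]{GN}). By \eqref{eq: theta}, it is therefore enough to show that $M_k(A)\otimes1\subseteq M_k(B)\otimes\Z$ has real rank zero.

Let $a\in M_k(A)_+$ be nonzero, $E=\overline{aM_k(B)a}$, and $0<\eta<1$. We will find a projection $q'\in E\otimes\Z$ with $\|(1-q')(a\otimes1)\|<4\eta$. If $0$ is not an accumulation point of $\sigma(a)$, then $E$ is unital and there is nothing to do. Otherwise, choose $0<s_0<s_1<s_2<s_3<\eta$ such that $\sigma(a)$ meets each of $(0,s_0)$, $(s_1,s_2)$, and $(s_3,\eta)$. Apply (ii) to $(a-s_2)_+$ and $s_3-s_2$. Since quasitraces on $B$ are faithful on $\Cs(a)$, the resulting class $x$ satisfies
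\begin{equation}\label{eq: strict}
d_\tau((a-\eta)_+)<\tau(x)<d_\tau((a-s_1)_+)\quad\text{for all }\tau\in\QT(B).
\end{equation}

Write $x=[p_1]-[p_0]$ with $p_1$ full. By \eqref{eq: strict} and Lemma \ref{lemma: comparison}, we have $p_0\oplus(a-\eta)_+\preceq p_1$. By \eqref{eq: MvN}, the corner of $p_1$ contains a projection $p_0'$ equivalent to $p_0$ and, orthogonal to it, a positive element equivalent to $(a-2\eta)_+$. So $p=p_1-p_0'$ satisfies $[p]=x$ and $(a-2\eta)_+\preceq p$. A second use of \eqref{eq: strict} and Lemma \ref{lemma: comparison} gives $p\preceq(a-s_1)_+$, so $p$ is equivalent to a projection $q\in\her((a-s_1)_+)$. Choose $z\in E$ with $z^*z=(a-3\eta)_+$ and $qz=z$.

Let $c=f(a)$, where $f\colon[0,\infty)\to[0,1]$ is continuous, vanishes on $[0,s_0]$, and equals $1$ on $[s_1,\infty)$. Let $e=a(s_0-a)_+$, which is nonzero and hence full. Then $cz=zc=z$, $ce=0$, and $c\preceq e^{\oplus m}$ for some $m$. Take $u_i$ as in Lemma \ref{lemma: nilpotent}. The projections $q_i=u_i^*(q\otimes1)u_i$ lie in $E\otimes\Z$, and $(1-q_i)(z^*z\otimes1)\to0$ because $qzz^*=zz^*$. As $\|a-z^*z\|\leq3\eta$, we can take $q'=q_i$ for large $i$.
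\end{proof}

\begin{remark}\label{rmk: gap}
If $\sigma(a)$ does not meet $(0,\eta)$, then the class of the support projection of $a$ satisfies \eqref{eq: interpolation}. So condition (ii) only needs to be checked when $\sigma(a)\cap(0,\eta)\neq\emptyset$.
\end{remark}

\section{Inclusions of simple \texorpdfstring{$\Cs$}{C*}-algebras}\label{sect: simple}

In \cite[Theorem 4.2]{GN}, an affine function on the traces of $A$ is realised as the rank of an element of $A\otimes\mathcal K$. This is why that result needs both the stabilisation and the regularity of $A$. We avoid ranks altogether. Instead, we use the equivalence relation of Cuntz and Pedersen (\cite{CP}) to move a given element into a very small hereditary subalgebra. Its norm becomes large, but rounding its spectrum to integers then changes its trace very little.

\begin{prop}\label{prop: traces}
Let $A\subseteq B$ be an inclusion of real rank zero, with $A$ simple, exact, and infinite dimensional. For every self-adjoint $h\in A$ and $m\in\mathbb N$, there is $x\in K_0(B)$ such that $|\tau(h)-\tau(x)|\leq1/m$ for all $\tau\in\QT(B)$.
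\end{prop}

\begin{proof}
After adding an integer multiple of the unit, we may assume that $h\geq0$. By Glimm's lemma, $A$ contains $m$ nonzero positive elements which are pairwise orthogonal and pairwise equivalent. If $e$ is one of them, then $d_\tau(e)\leq1/m$ for all $\tau\in\QT(B)$. By simplicity, there are $z_1,\ldots,z_l\in eA$ with $\sum_iz_i^*z_i=1$. Put
$$a=\sum_{i=1}^lz_ihz_i^*\in\overline{eAe}.$$
Every $\tau\in\QT(B)$ is a trace on $A$, so $\tau(a)=\tau(h)$, while $d_\tau(a)\leq1/m$.

Choose an integer $J\geq\|a\|$. By \eqref{eq: sandwich}, there are projections $p_j\in B$ with $(a-j-1)_+\preceq p_j\preceq(a-j)_+$ for $0\leq j<J$. Let $x=\sum_j[p_j]$. Given $\tau\in\QT(B)$, the function $\varphi(t)=d_\tau((a-t)_+)$ is decreasing and $\tau(a)=\int_0^J\varphi(t)\,dt$. Both $\tau(p_j)$ and $\int_j^{j+1}\varphi(t)\,dt$ lie between $\varphi(j+1)$ and $\varphi(j)$. Therefore
\[
|\tau(h)-\tau(x)|\leq\sum_{j=0}^{J-1}\big(\varphi(j)-\varphi(j+1)\big)\leq\varphi(0)\leq1/m.\qedhere
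\]
\end{proof}

\begin{theorem}\label{thm: simpledomain}
Let $A\subseteq B$ be an inclusion with $A$ simple, exact, and infinite dimensional, and with $B$ $\Z$-stable. Then the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item the inclusion $A\subseteq B$ has real rank zero;
\item the inclusion $A\subseteq B$ has infinite level;
\item for every self-adjoint $h\in A$ and $\epsilon>0$, there is $x\in K_0(B)$ with $|\tau(h)-\tau(x)|\leq\epsilon$ for all $\tau\in\QT(B)$.\footnote{If $B$ is exact and finite, this is the condition $\gamma^*(\Aff(T(A)))\subseteq\overline{\rho_B(K_0(B))}$ of \cite[Theorem D]{GN}.}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{prop: traces}. Assume (iii). The inclusion is full because $A$ is simple, so we can use Theorem \ref{thm: criterion}.

Let $a\in M_k(A)_+$ and $\eta>0$ be such that $\sigma(a)$ meets $(0,\eta)$. Put $f(t)=\min(t/\eta,1)$ and $g=\min(f,1-f)$. Then $g(a)\neq0$, so there is $\epsilon>0$ with $\tau(g(a))\geq\epsilon$ for all $\tau\in\QT(B)$. Since $1_{(\eta,\infty)}\leq f-g$ and $f+g\leq1_{(0,\infty)}$, we have
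$$d_\tau((a-\eta)_+)+\epsilon\leq\tau(f(a))\leq d_\tau(a)-\epsilon.$$
Now $\tau(f(a))=\tau(h)$, where $h\in A$ is the sum of the diagonal entries of $f(a)$. The class $x$ given by (iii) for $h$ and $\epsilon$ then satisfies \eqref{eq: interpolation}.
\end{proof}

\begin{remark}\label{rmk: nonsimple}
Simplicity and infinite dimensionality of $A$ were only used to know that the inclusion is full and that $A$ contains full positive elements of arbitrarily small rank. Hence Theorem \ref{thm: simpledomain} also holds for all full inclusions between $\Z$-stable algebras with exact domain.
\end{remark}

If it is the domain which is $\Z$-stable, then no assumption on the codomain is needed.

\begin{theorem}\label{thm: Zdomain}
Let $A\subseteq B$ be an inclusion of real rank zero with $A$ simple, exact, and $\Z$-stable. Then it has infinite level.
\end{theorem}

\begin{proof}
By \cite[Corollary 5.1 and Theorem 6.7]{RordamZ}, either $A$ is purely infinite or it has a trace and stable rank one. In the first case every $M_k(A)$ has real rank zero (\cite{Zhang}), so suppose that we are in the second.

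Let $a\in M_k(A)_+$. As before, we may assume that $0$ is an accumulation point of $\sigma(a)$. By \cite[Theorem 2.1]{RordamZ}, there is $t\in\Z_+$ with $d_{\tau_\Z}(t)=1/(k+1)$, where $\tau_\Z$ is the unique trace on $\Z$. Take $\theta\colon A\otimes\Z\to A$ as in \eqref{eq: theta}, and let $b\in M_k(A)_+$ be the image of $a\otimes t$. For each trace $\tau$ on $A$ we have $\tau\circ\theta=\tau\otimes\tau_\Z$, so
$$d_\tau(b)=\frac{d_\tau(a)}{k+1}<1.$$
The spectra of both $a$ and $b$ accumulate at $0$, so cutting either element down by any $\eta>0$ strictly lowers its rank at every trace. Lemma \ref{lemma: comparison} now shows that $a$ is Cuntz equivalent to $b^{\oplus(k+1)}$ and that $b\preceq1$.

In stable rank one, Cuntz equivalence of countably generated Hilbert modules is isomorphism, and Cuntz subequivalence is isomorphism onto a closed submodule (\cite[Theorem 3]{CEI}). Hence there is $b_0\in A_+$ with $\overline{bA^k}\cong\overline{b_0A}$, and $\overline{aA^k}\cong(\overline{b_0A})^{\oplus(k+1)}$. Tensoring over $A$ with $B$ and passing to compact operators gives
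$$\overline{aM_k(B)a}\cong M_{k+1}(\overline{b_0Bb_0}).$$
The right hand side has an approximate unit of projections by assumption.
\end{proof}

\begin{question}\label{q: open}
Can an inclusion of simple nuclear $\Cs$-algebras, neither of which is $\Z$-stable, have finite nonzero level?
\end{question}

\section{Inclusions into classifiable \texorpdfstring{$\Cs$}{C*}-algebras}\label{sect: levels}

Call a $\Cs$-algebra \emph{classifiable} if it is unital, simple, separable, nuclear, $\Z$-stable, and satisfies the UCT. We need two results from classification theory. The first is a special case of Elliott's range theorem (\cite{Elliott}, see also \cite[Theorem 13.50]{GLN}).\footnote{With the strict order, the group $G$ in the statement is simple and weakly unperforated. As it contains the rational constants, each of its states is contractive for the supremum norm, and so is given by a probability measure on $\Omega$. These are the hypotheses of the range theorem.}

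\begin{theorem}\label{thm: range}
Let $\Omega$ be a nonempty compact metrisable space and let $G$ be a countable subgroup of $C(\Omega,\mathbb R)$ containing the rational constants. Then there is a classifiable $B$ with $T(B)=\Prob(\Omega)$, $K_0(B)=G$, and $[1_B]=1$, whose pairing is given by integration.
\end{theorem}

\begin{theorem}[{\cite[Corollary C]{CGSTW}}]\label{thm: existence}
Let $A$ be a unital, separable, nuclear $\Cs$-algebra satisfying the $\mathrm{UCT}$, and let $B$ be classifiable. Let $\psi_*\colon K_*(A)\to K_*(B)$ be a homomorphism with $\psi_0([1_A])=[1_B]$, and let $\Lambda\colon T(B)\to T(A)$ be a continuous affine map whose values are faithful. Suppose that $\tau(\psi_0(x))=\Lambda(\tau)(x)$ for all $\tau\in T(B)$ and $x\in K_0(A)$. Then some unital embedding $A\to B$ induces $\psi_*$ and $\Lambda$.
\end{theorem}

Fix $n\geq1$ and put $N=n+1$. Let $D$ be the algebra of those $f\in C([0,1],M_N)$ for which there are scalars $\alpha(f),\beta(f),\gamma(f)$ with
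$$f(0)=\alpha(f)1_N\quad\text{and}\quad f(1)=\diag(\beta(f)1_n,\gamma(f)).$$
Our domain is obtained from $D$ by joining the characters $\alpha$ and $\beta$ by an arc:
$$A=\{(f,g)\in D\oplus C([0,1]):g(0)=\alpha(f),\ g(1)=\beta(f)\}.$$
This is a one-dimensional non-commutative CW complex with $D$ as a quotient. It carries the faithful trace
$$\lambda(f,g)=\frac1{2N}\int_0^1\Tr(f(t))\,dt+\frac12\int_0^1g(t)\,dt.$$
Let $Y=[0,1]\sqcup\{*\}$. Define unital representations $\pi_y\colon D\to M_N$ by $\pi_t(f)=f(t)$ for $t\in[0,1]$ and $\pi_*(f)=\beta(f)1_N$. We use the same symbols for the induced representations of matrix algebras over $D$ and $A$.

\begin{lemma}\label{lemma: ranks}
\begin{enumerate}[\upshape(i)]
\item If $p\in M_n(D)$ is a projection, then $\rank\pi_y(p)$ does not depend on $y\in Y$.
\item There is a projection $p\in M_N(D)$ with $\rank\pi_0(p)=N$ and $\pi_*(p)=0$.
\item If $p$ is a projection in a matrix algebra over $A$, then $\lambda(p)$ is an integer and $\rank\pi_y(p)=N\lambda(p)$ for all $y\in Y$.
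\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a projection over $D$, and let $r_\alpha,r_\beta,r_\gamma$ be the ranks of $\alpha(p),\beta(p),\gamma(p)$. The rank of $p(t)$ is constant, so $Nr_\alpha=nr_\beta+r_\gamma$. Equivalently,
$$r_\gamma-r_\beta=N(r_\alpha-r_\beta).$$
If $p\in M_n(D)$, then the left hand side has modulus at most $n<N$. So $r_\alpha=r_\beta$, which gives (i). For (ii), join $e_{11}\otimes1_N$ to $1_N\otimes e_{NN}$ by a path of rank $N$ projections in $M_N\otimes M_N$. This is a projection in $M_N\otimes D$ with $(r_\alpha,r_\beta,r_\gamma)=(1,0,N)$. Finally, if $p$ is a projection over $A$, then its second component has constant rank $r_\alpha=r_\beta$, and (iii) follows.
\end{proof}

We now construct the invariant of the codomain. Let $\mathcal H$ be a countable dense subset of the self-adjoint part of $M_n(A)$. For $h\in\mathcal H$ and $y\in Y$, let $r_h^-(y)$ and $r_h^+(y)$ be the numbers of strictly positive and of non-negative eigenvalues of $\pi_y(h)$, counted with multiplicity. Then $r_h^-$ is lower semicontinuous and $r_h^+$ is upper semicontinuous, so
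$$\Omega=\big\{(y,\xi)\in Y\times\{0,\ldots,nN\}^{\mathcal H}:r_h^-(y)\leq\xi_h\leq r_h^+(y)\text{ for all }h\in\mathcal H\big\}$$
is a compact metrisable space, which projects onto $Y$. Let $\Gamma\subseteq C(\Omega,\mathbb Z)$ be the group generated by the coordinate functions $\xi_h$. Over a given point of $Y$ these coordinates vary independently, and this is the reason for the following rigidity property.

\begin{lemma}\label{lemma: rigid}
If $\zeta\in\Gamma$ depends only on the coordinate $y$, then $\zeta$ is constant.
\end{lemma}

\begin{proof}
Write $\zeta=\sum_hm_h\xi_h$ and consider $h$ with $m_h\neq0$. Suppose that $\pi_y(h)$ is not invertible for some $y$. Then $r_h^-(y)<r_h^+(y)$, so $\Omega$ contains two points over $y$ which differ only in the coordinate $\xi_h$. The function $\zeta$ separates them, contrary to assumption.

Hence the image of $h$ in $M_n(D)$ is invertible. If $p\in M_n(D)$ is its positive spectral projection, then $\xi_h=\rank\pi_y(p)$ on $\Omega$. This is constant by Lemma \ref{lemma: ranks}(i).
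\end{proof}

\begin{theorem}\label{thm: levels}
There are a classifiable $\Cs$-algebra $B$ and an inclusion $A\subseteq B$ of level exactly $n$.
\end{theorem}

\begin{proof}
Put $\epsilon=1/(2N^2)$ and $\kappa=(1-\epsilon)/N$, so that $\epsilon N<\kappa$. Let $B$ be given by Theorem \ref{thm: range} for the space $\Omega$ and the group $G=\mathbb Q1+\kappa\Gamma$. For $\nu\in T(B)=\Prob(\Omega)$, define a faithful trace on $A$ by
$$\Lambda(\nu)=\epsilon\lambda+\kappa\int_\Omega\Tr\circ\,\pi_y\;d\nu(y,\xi).$$
The map $\Lambda$ is continuous and affine. By Lemma \ref{lemma: ranks}(iii), we have $\Lambda(\nu)(x)=\lambda(x)\in\mathbb Z$ for $x\in K_0(A)$. So Theorem \ref{thm: existence} applies with $\psi_0(x)=\lambda(x)1$ and $\psi_1=0$, and gives an inclusion $A\subseteq B$ inducing $\Lambda$. For each positive matrix $a$ over $A$, we then have
\begin{equation}\label{eq: dnu}
d_\nu(a)=\epsilon\,d_\lambda(a)+\kappa\int_\Omega\rank\pi_y(a)\,d\nu(y,\xi).
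\end{equation}
As $B$ is simple and nuclear, the inclusion is full and $\QT(B)=T(B)$.

We first use Theorem \ref{thm: criterion} to show that the level is at least $n$. Let $a\in M_n(A)_+$ and $\eta>0$ be such that $\sigma(a)$ meets $(0,\eta)$. Since $\lambda$ is faithful, there is a rational number $c$ with
$$\epsilon\,d_\lambda((a-\eta)_+)<c<\epsilon\,d_\lambda(a).$$
Choose $h\in\mathcal H$ with $\|h-(a-\eta/2)\|<\eta/2$. By Weyl's eigenvalue inequality,
$$\rank\pi_y((a-\eta)_+)\leq r_h^-(y)\leq\xi_h\leq r_h^+(y)\leq\rank\pi_y(a)$$
for all $(y,\xi)\in\Omega$. In view of \eqref{eq: dnu}, the class $x=c+\kappa\xi_h$ satisfies \eqref{eq: interpolation}.

Suppose now that the level is at least $N$. Let $p\in M_N(D)$ be as in Lemma \ref{lemma: ranks}(ii), and lift it to a positive element $a\in M_N(A)$. Then some $x=c+\kappa\zeta$, with $c\in\mathbb Q$ and $\zeta\in\Gamma$, satisfies \eqref{eq: interpolation} for $\eta=1/2$. Both $\pi_y(a)$ and $\pi_y((a-1/2)_+)$ have the same rank as $\pi_y(p)$, and $d_\lambda(a)\leq N$. Evaluating at the Dirac measure of $(y,\xi)$, we obtain
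$$0\leq c+\kappa\big(\zeta(y,\xi)-\rank\pi_y(p)\big)\leq\epsilon N<\kappa.$$
So the integer $\zeta(y,\xi)-\rank\pi_y(p)$ is the same at all points of $\Omega$. In particular $\zeta$ depends only on $y$, and Lemma \ref{lemma: rigid} shows that it is constant. But then $\rank\pi_y(p)$ is constant, which contradicts the choice of $p$.
\end{proof}

\section{Inclusions of commutative \texorpdfstring{$\Cs$}{C*}-algebras}\label{sect: comm}

The obstruction of the previous section cannot occur for a commutative domain, because the eigenvalues of a matrix valued function are again elements of the algebra.

\begin{prop}\label{prop: commZ}
Let $C(X)\subseteq B$ be a full inclusion of real rank zero with $B$ $\Z$-stable. Then it has infinite level.
\end{prop}

\begin{proof}
Let $a\in M_k(C(X))_+$ have eigenvalue functions $f_1\geq\cdots\geq f_k$ in $C(X)_+$. Then $d_\tau((a-t)_+)=\sum_jd_\tau((f_j-t)_+)$ for all $t\geq0$ and $\tau\in\QT(B)$. If $x_j$ satisfies \eqref{eq: interpolation} for $f_j$ and $\eta$, then $\sum_jx_j$ satisfies it for $a$ and $\eta$. Now apply Theorem \ref{thm: criterion}.
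\end{proof}

In low dimensions, the same conclusion holds for an arbitrary codomain. From here on we use that an inclusion $A\subseteq B$ has real rank zero if and only if each self-adjoint element of $A$ is a limit of invertible self-adjoint elements of $B$ (\cite[Theorem 1.6]{GN}).

\begin{theorem}\label{thm: dimtwo}
Let $X$ be a finite simplicial complex with $\dim X\leq2$. Then every inclusion $C(X)\subseteq B$ of real rank zero has infinite level.
\end{theorem}

\begin{proof}
As $\dim X\leq2$, the self-adjoint elements of $M_k(C(X))$ with $k$ distinct eigenvalues at each point are dense (\cite{CE}). Such an element is an orthogonal sum of elements $fp$, where $f\in C(X,\mathbb R)$ and $p$ is a rank one projection. So it suffices to approximate $fp$ by invertible self-adjoint elements of $pM_k(B)p$.

After subdividing $X$ and perturbing $f$, we may assume that $f$ is affine on each simplex and nonzero at each vertex. Then $f^{-1}(0)$ is a polyhedron of dimension at most one, so the line bundle $p$ is trivial on a neighbourhood of it. Thus, for every sufficiently small $\delta>0$, there is a column $v\in M_{k,1}(C(X))$ with $pv=v$ such that $v^*v=1$ and $vv^*=p$ on $\{|f|\leq\delta\}$.

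Let $J$ be the hereditary subalgebra of $B$ generated by $(\delta-|f|)_+$. Then $C=\Cs(1,f)+J$ is a $\Cs$-algebra containing $J$ as an ideal. Define
$$\Psi\colon C\to pM_k(B)p,\qquad\Psi(h+y)=hp+vyv^*\quad(h\in\Cs(1,f),\ y\in J).$$
This is well defined, since any $h\in\Cs(1,f)\cap J$ vanishes outside $\{|f|<\delta\}$ and so satisfies $vhv^*=hp$. It is a unital $^*$-homomorphism because $v^*v$ acts as a unit on $J$. As $\Psi(f)=fp$, it remains to find an invertible self-adjoint element of $C$ within $\delta$ of $f$.

Let $(q_i)$ be an approximate unit of projections for $\overline{f_+Bf_+}$, with $q_i=0$ if $f_+=0$. Put $g=\min(f_+/\delta,1)$ and
$$q_i'=g^2+(1-g^2)^{1/2}q_i(1-g^2)^{1/2}.$$
The second term lies in $J$, so $q_i'$ is a positive contraction in $C$. Since $q_ig\to g$, we have $\|q_i'-q_i\|\to0$. Since $q_if_+\to f_+$ and $q_if_-=0$, we also have $(2q_i-1)f\to|f|$. Hence the self-adjoint elements $b_i=f+\delta(2q_i'-1)\in C$ satisfy $\|b_i-f\|\leq\delta$ and $b_i^2\to(|f|+\delta)^2$. So $b_i$ is eventually invertible.
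\end{proof}

In dimension three, Bell's obstruction comes from the Bott projection on the boundary of a ball. To keep it alive in a simple algebra, we twist the point evaluations which produce simplicity by line bundles with nonzero Euler class, as in \cite{Villadsen}. Untwisted point evaluations provide real rank zero, as in \cite{BBEK}, and we place them where they cannot cancel the Bott class.

\begin{theorem}\label{thm: dimthree}
Let $X$ be a compact metrisable space containing a copy of the closed three-dimensional ball. Then there is an inclusion $C(X)\subseteq B$ of level exactly one, where $B$ is a simple separable inductive limit of subhomogeneous $\Cs$-algebras.
\end{theorem}

\begin{proof}
Denote the ball by $D^3\subseteq X$ and its boundary sphere by $S^2$. Fix a dense sequence $(x_j)$ in $S^2$, and a continuous surjection $s\colon K\to X$ from the Cantor set.

\emph{The inductive system.} Let $V$ be a hermitian vector bundle over a compact space $Y$, and let $r\geq1$. Write $R(Y,V,r)$ for the $\Cs$-algebra of continuous sections $F$ of $\mathrm{End}(V\oplus\mathbb C^r)$ over $D^3\times Y\times K$ which have the form
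\begin{equation}\label{eq: boundary}
F(x,y,\omega)=F_1(x,y,\omega)\oplus F_2(y,\omega)\quad\text{for }x\in S^2.
\end{equation}
Here $F_1$ acts on $V$, while $F_2$ acts on $\mathbb C^r$ and does not depend on $x\in S^2$. This algebra is subhomogeneous. Its irreducible representations are the evaluations of $F$ at points with $x\notin S^2$, together with the evaluations of $F_1$ and of $F_2$.

We define $B_j=R(Y_j,V_j,r_j)$ and unital embeddings $\phi_j\colon B_j\to B_{j+1}$ recursively, fixing a dense sequence in each $B_j$ as we go. Let $Y_1$ be a point, $V_1=\mathbb C$, and $r_1=1$. Embed $C(X)$ in $B_1$ by
$$\iota_1(f)(x,\omega)=f(x)\oplus f(s(\omega)).$$
Given $B_j$, choose a unital representation $\rho_j\colon B_j\to M_{d_j}$ which preserves the norms of the first $j$ terms of the chosen sequences in $B_1,\ldots,B_j$. A finite sum of point evaluations will do. Let $L$ be the tautological line bundle on $\mathbb{CP}^{2d_j}$, and put $r_{j+1}=r_j+d_j$,
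$$Y_{j+1}=Y_j\times Y_j\times\mathbb{CP}^{2d_j},\qquad V_{j+1}=\pr_1^*V_j\oplus\pr_2^*V_j\oplus(\pr_3^*L\otimes\mathbb C^{d_j}).$$
The value of $\phi_j(F)$ at $(x,(y,y',l),\omega)$ is defined to be
$$F(x,y,\omega)\oplus F_1(x_j,y',\omega)\oplus(1_L\otimes\rho_j(F))\oplus\rho_j(F).$$
The first summand acts on $\pr_1^*V_j\oplus\mathbb C^{r_j}$, the next two act on the remaining summands of $V_{j+1}$, and the last acts on the new copy of $\mathbb C^{d_j}$ in $\mathbb C^{r_{j+1}}$. Condition \eqref{eq: boundary} is then satisfied. Let $B=\varinjlim(B_j,\phi_j)$, and let $\iota_j\colon C(X)\to B_j$ be the resulting embeddings.

Composing any irreducible representation of $B_{j+1}$ with $\phi_j$ gives a representation which contains $\rho_j$. So every unital representation of $B$ is isometric on a dense subset, and $B$ is simple.

By induction, there is a decomposition $V_j=\mathbb C\oplus\bigoplus_zE_z$, indexed by finitely many $z\in X$, such that
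\begin{equation}\label{eq: diagonal}
\iota_j(f)=\Big(f(x)\oplus\bigoplus_zf(z)1_{E_z}\Big)\oplus\Big(f(s(\omega))\oplus\bigoplus_{i<j}\rho_i(\iota_i(f))\Big)
\end{equation}
on $V_j\oplus\mathbb C^{r_j}$. Moreover, $E_{x_i}$ contains a trivial line bundle whenever $i<j$.

\emph{The inclusion has real rank zero.} Let $f\in C(X,\mathbb R)$ and $\epsilon>0$. Apart from the first one, the summands in \eqref{eq: diagonal} are constant or are functions on $K$, so they can be made invertible by small perturbations. This finishes the argument if $f$ has no zero on $D^3$. Otherwise, we pair the first summand with a trivial line on which $\iota_j(f)$ is a constant of modulus less than $\epsilon$, and perturb the resulting $2\times2$ matrix by at most $3\epsilon$.

Suppose that $f$ has a zero on $S^2$. Choose $i$ with $|f(x_i)|<\epsilon$ and take a trivial line in $E_{x_i}\subseteq V_j$ for some $j>i$. Both lines lie in $V_j$, so \eqref{eq: boundary} imposes no condition, and we can use the invertible matrix
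$$\begin{pmatrix}f(x)&\epsilon\\\epsilon&0\end{pmatrix}.$$

Suppose instead that $f$ has a zero on $D^3$ but none on $S^2$. As $S^2$ is connected, we may assume that $f>0$ on $S^2$. For large $i$, the representation $\rho_i\circ\iota_i$ does not vanish on $(\epsilon-|f|)_+$. So $\rho_i(\iota_i(f))$ has an eigenvalue of modulus less than $\epsilon$, and we take a corresponding line in $\mathbb C^{r_j}$ for some $j>i$. Choose a continuous $g\colon D^3\to[0,1]$ which is $0$ on $S^2$ and $1$ where $f\leq0$, and choose $0<\epsilon'<\epsilon$ with $\epsilon'\|f\|<\epsilon^2$. The matrix
$$\begin{pmatrix}f(x)&\epsilon g(x)\\\epsilon g(x)&-\epsilon'\end{pmatrix}$$
satisfies \eqref{eq: boundary}, and its determinant $-\epsilon'f-\epsilon^2g^2$ is strictly negative on $D^3$.

\emph{The second amplification does not have real rank zero.} Extend the coordinate functions of $D^3$ to $a_1,a_2,a_3\in C(X,\mathbb R)$, and set
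$$a=\begin{pmatrix}a_1&a_2+ia_3\\a_2-ia_3&-a_1\end{pmatrix}.$$
The eigenvalues of $a(z)$ are $\pm\|a(z)\|$. Over $S^2$, the positive eigenspaces form the Hopf bundle $H$, and $c_1(H)$ generates $H^2(S^2;\mathbb Z)$.

Let $W_j\subseteq V_j$ be the sum of those $E_z$ with $\|a(z)\|<1/2$. Then $W_1=0$. Since $\|a(x_j)\|=1$, we have
$$W_{j+1}=\pr_1^*W_j\oplus\pr_2^*W_j\oplus\pr_3^*L^{\oplus m_j}$$
for some $m_j\leq d_j$. As $c_1(L)^{2m_j}\neq0$, the Künneth formula shows inductively that the Euler class of $\mathbb C^2\otimes W_j$ is nonzero for all $j$.

Suppose for a contradiction that $a$ is a limit of invertible self-adjoint elements of $M_2(B)$. Then, for some $j$, there is an invertible self-adjoint $b\in M_2(B_j)$ with $\|b-\iota_j(a)\|<1/2$. Fix $\omega\in K$ and drop the index $j$. Let $P$ be the positive spectral bundle of $b$ over $D^3\times Y$. By \eqref{eq: boundary}, its restriction to $S^2\times Y$ is $P_1\oplus P_2$, where $P_1$ is the positive spectral bundle of the block $b_1$ acting on $\mathbb C^2\otimes V$, and $P_2$ is pulled back from $Y$. Since $D^3$ is contractible, $P_1\oplus P_2$ is also isomorphic to a bundle pulled back from $Y$.

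Over $S^2\times Y$, we have $|\iota(a)|\geq1/2$ on $\mathbb C^2\otimes(V\ominus W)$. So the compression $b_0$ of $b_1$ to this bundle is joined to the restriction of $\iota(a)$ by a straight line of invertibles. Its positive spectral bundle is therefore isomorphic to $H\oplus E$, with $E$ pulled back from $Y$. Taking a Schur complement, we can write $b_1=t^*(b_0\oplus b')t$, where $t$ is triangular and unipotent and $b'$ is an invertible self-adjoint endomorphism of $\mathbb C^2\otimes W$. Hence
$$P_1\cong H\oplus E\oplus Q,$$
where $Q\subseteq\mathbb C^2\otimes W$ is the positive spectral bundle of $b'$.

It follows that the total Chern class $c(H)c(Q)$ is pulled back from $Y$. It must then be the pullback of $c(Q_0)$, where $Q_0$ is the restriction of $Q$ to $\{x_1\}\times Y$. As $Y$ is connected, $Q$ has constant rank, say $r$. Comparing terms of degree $2r+2$ and using $c_1(H)^2=0$, we find that
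$$0=c_1(H)\,c_r(Q)=c_1(H)\times c_r(Q_0).$$
Thus $c_r(Q_0)=0$. But $Q_0$ is a direct summand of $\mathbb C^2\otimes W$, so its Euler class $c_r(Q_0)$ divides the nonzero Euler class of that bundle. This is the desired contradiction.
\end{proof}

A finite simplicial complex of dimension at least three contains a three-dimensional ball, so Theorems \ref{thm: dimtwo} and \ref{thm: dimthree} together prove Theorem \ref{intro: comm}.

\begin{remark}
By Proposition \ref{prop: commZ}, the algebra $B$ in Theorem \ref{thm: dimthree} is not $\Z$-stable, and the level becomes infinite when $B$ is replaced by $B\otimes\Z$. Hence $\Z$-stability cannot be omitted from Proposition \ref{prop: commZ} or from Theorem \ref{thm: criterion}, even for simple nuclear codomains.
\end{remark}

\end{document}
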